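\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Generalized Fishburn numbers and pentagonal numbers]{Generalized Fishburn numbers and a finite pentagonal number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bijaoui, Boden, Myers, Osburn, Rushworth, Tronsgard and Zhou established prime power congruences for the generalized Fishburn numbers of the torus knots $T(3,2^t)$. We give a short proof of their theorem which uses neither a strange identity nor any analysis. The generating series is, up to a signed monomial, one component of a dissection of the Kontsevich--Zagier series, and the congruences then follow from Shanks' finite form of the pentagonal number theorem.
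\end{abstract}

\maketitle

\section{Introduction}

Write $(x;q)_n := (1-x)(1-xq)\cdots(1-xq^{n-1})$ and let
\[
F(q) := \sum_{n \geq 0} (q;q)_n
\]
be the Kontsevich--Zagier series \cite{zagier}. Since $(1-q;1-q)_n$ is divisible by $q^n$, we may expand $F(1-q)$ as a formal power series. Its coefficients $1,1,2,5,15,53,\dotsc$ are the Fishburn numbers $\xi(n)$. Andrews and Sellers \cite{as} found congruences for these numbers modulo infinitely many primes, and versions modulo prime powers appear in \cite{ak,gkr,straub}. A typical one is $\xi(5^r m-1) \equiv 0 \pmod{5^r}$.

At roots of unity, $F(q)$ is essentially the colored Jones polynomial of the trefoil. Starting from a formula of Konan \cite{konan}, Bijaoui, Boden, Myers, Osburn, Rushworth, Tronsgard and Zhou \cite{bb} introduced a series which plays the same role for the torus knot $T(3,2^t)$. Fix $t \geq 2$ and put
\[
M := 2^{t-1}, \qquad
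(a,h) :=
\begin{cases}
\bigl( \frac{M+1}{3}, \frac{2M-4}{3} \bigr) & \text{for even $t$}, \\[3pt]
\bigl( \frac{2M+1}{3}, \frac{2M-5}{3} \bigr) & \text{for odd $t$}.
\end{cases}
\]
The integers $M$, $a$, $h$ and $h+1$ are called $m(t)$, $a(t)$, $h'(t)$ and $h''(t)$ in \cite{bb}. The series is\footnote{The factor $(-1)^{\sum j_\ell}$ is missing from the displayed definition in the arXiv version of \cite{bb}. This is a misprint. The factor is present both in the formula for the colored Jones polynomial from which the definition is taken and in the proofs. Without it, $\mathscr{F}_2(1-q)$ and $\mathscr{F}_3(1-q)$ would have constant terms $-1$ and $3$, rather than the value $1$ listed there.}
\begin{equation} \label{def}
\begin{split}
\mathscr{F}_t(q) := (-1)^{h+1} q^{-h} \sum_{n \geq 0} (q;q)_n \sum_{k=0}^{M-1}
& \sum_{\substack{j_1, \dotsc, j_{M-1} \geq 0 \\ 3 \sum \ell j_\ell \equiv 1 \ (\mathrm{mod}\ M)}}
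(-1)^{\sum j_\ell} \, q^{\frac{-a + \sum \ell j_\ell}{M} + \sum \binom{j_\ell}{2}} \\
& \times \prod_{\ell=1}^{M-1} \begin{bmatrix} n + I(\ell \leq k) \\ j_\ell \end{bmatrix}_q .
\end{split}
\end{equation}
Here the unlabelled sums run over $1 \leq \ell \leq M-1$, the brackets are $q$-binomial coefficients, and $I(\ell \leq k)$ is $1$ if $\ell \leq k$ and $0$ otherwise. The \emph{generalized Fishburn numbers} $\xi_t(n)$ are given by
\[
\sum_{n \geq 0} \xi_t(n) q^n := \mathscr{F}_t(1-q).
\]
For a positive integer $s$, let $S_t(s)$ be the set of least non-negative residues modulo $s$ of the integers
\begin{equation} \label{set}
\frac{n^2 - (4M-3)^2}{24M}, \qquad \text{where $n \equiv 4M \pm 3$ or $8M \pm 3 \pmod{12M}$}.
\end{equation}
These four classes form the support of the function $\chi_t$ of \cite{bb}, so $S_t(s)$ is the set denoted there by $S_{t,\chi_t}(s)$. Our aim is a simple proof of the following result.

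\begin{theorem}[{\cite[Theorem 1.1]{bb}}] \label{main}
Let $t \geq 2$, let $p \geq 5$ be prime and suppose that $1 \leq j \leq p-1-\max S_t(p)$. Then for all positive integers $r$ and $m$,
\[
\xi_t(p^r m - j) \equiv 0 \pmod{p^r}.
\]
\end{theorem}

For instance, $S_2(5) = \{0,2,3\}$ and $S_3(7) = \{0,2,3,4\}$. Hence $5^r$ divides $\xi_2(5^r m-1)$, while $7^r$ divides $\xi_3(7^r m-1)$ and $\xi_3(7^r m-2)$.

The earlier approaches that we know all pass through a ``strange identity'', which matches the Taylor expansions of $\mathscr{F}_t(q)$ at roots of unity with the asymptotic expansions of a partial theta function. In \cite{bb}, this identity is derived from a difference equation in \cite{konan} by a sum-of-tails computation and the quintuple product identity. It is then combined with a divisibility theorem of Ahlgren, Kim and Lovejoy \cite{akl}, whose proof uses Mellin transforms and Hurwitz zeta functions. Goswami \cite{goswami} extends the congruences along the same lines. There are now alternatives to both steps. Chicharro Gordo \cite{cg} has recently obtained strange identities for all positive torus knots from Habiro's cyclotomic expansion and the Rosso--Jones formula. Guerzhoy, Kent and Rolen \cite{gkr} had shown how to deduce congruences from a strange identity at $q=1$ by means of $p$-adic properties of $L$-values.

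We work instead with Laurent polynomials, directly from \eqref{def}. There are three observations. First, the multisum in \eqref{def} is what results from expanding $F(q^{1/M})$ and keeping one residue class of exponents. Second, a terminating identity shows that only pentagonal exponents survive when $F(w)$ is reduced modulo $w^L-1$. Third, one such reduction, for a suitable $L$, determines $\xi_t(N)$ modulo $p^r$, so no derivatives at roots of unity are needed. The only result used without proof is the finite $q$-binomial theorem.

The paper has three further sections. Section 2 contains the first two observations. In Section 3 we make the third and deduce Theorem \ref{main}. Section 4 compares the argument with earlier work and indicates its scope.

\section{Preliminaries}

We write $F(q;N)$ and $\mathscr{F}_t(q;N)$ for the sums of the terms with $0 \leq n \leq N$ in $F(q)$ and $\mathscr{F}_t(q)$. Let $q = w^M$ and $c := a + Mh$. For either parity of $t$ we have
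\begin{equation} \label{constants}
3a \equiv 1 \pmod{M}, \qquad 3c = 2M^2 - 3M + 1, \qquad 24c + 1 = (4M-3)^2.
\end{equation}
Define an additive map $U \colon \mathbb{Z}[w^{\pm 1}] \to \mathbb{Z}[q^{\pm 1}]$ by
\[
U(w^e) :=
\begin{cases}
(-1)^{h+1} q^{(e-c)/M} & \text{if $e \equiv c \pmod{M}$}, \\
0 & \text{otherwise}.
\end{cases}
\]
Note that $U$ commutes with multiplication by $q$. Our first result removes the multisum from the problem.

\begin{proposition} \label{dissect}
For every $D \geq 1$, we have $\mathscr{F}_t(q;D-1) = U\bigl(F(w;MD-1)\bigr)$.
\end{proposition}

\begin{proof}
Recall the finite $q$-binomial theorem \cite[Theorem 3.3]{andrews},
\[
(x;q)_n = \sum_{i=0}^{n} (-x)^i q^{\binom{i}{2}} \begin{bmatrix} n \\ i \end{bmatrix}_q .
\]
Let $n \geq 0$ and $0 \leq k \leq M-1$. Grouping the factors $1-w^i$ of $(w;w)_{Mn+k}$ according to $i$ modulo $M$ and then expanding, we find
\begin{align}
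(w;w)_{Mn+k} &= (q;q)_n \prod_{\ell=1}^{M-1} (w^\ell;q)_{n+I(\ell \leq k)} \nonumber \\
&= (q;q)_n \sum_{j_1, \dotsc, j_{M-1} \geq 0} (-1)^{\sum j_\ell} \, w^{\sum \ell j_\ell} q^{\sum \binom{j_\ell}{2}} \prod_{\ell=1}^{M-1} \begin{bmatrix} n + I(\ell \leq k) \\ j_\ell \end{bmatrix}_q . \label{expand}
\end{align}
By \eqref{constants}, $U$ annihilates $w^{\sum \ell j_\ell}$ unless $3 \sum \ell j_\ell \equiv 1 \pmod{M}$. In that case the image is $(-1)^{h+1} q^{-h} q^{(-a+\sum \ell j_\ell)/M}$. So $U$ sends \eqref{expand} to the part of \eqref{def} indexed by $n$ and $k$. Now sum over $0 \leq n \leq D-1$ and $0 \leq k \leq M-1$.
\end{proof}

Next we need Shanks' identity \cite{shanks}, written with the order of summation reversed and one term removed from each side. We include a proof, which is a terminating version of Euler's classical argument (compare \cite{zagier}).

\begin{proposition} \label{pent}
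For $K \geq 0$, let $G_K := \sum_{n=0}^{K-1} w^{-Kn} (w^{-K};w)_{n+1}$. Then
\begin{equation} \label{shanksid}
(-1)^K w^{K(3K-1)/2} \, G_K = \sum_{k=-K}^{K-1} (-1)^k w^{k(3k+1)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Both sides vanish for $K=0$, so let $K \geq 1$. Put $u_n := x^n (wx;w)_n (1-w^{n+1}x^2)$. Multiplying
\[
1 - w^{n+1}x^2 - x(1-w^{n+1}x)(1-w^{n+2}x^2) = 1 - x + w^{n+2}x^3(1-w^{n+1}x)
\]
by $x^n(wx;w)_n$ gives
\[
u_n - u_{n+1} = x^n (x;w)_{n+1} + w^2x^3 \, (wx)^n (wx;w)_{n+1}.
\]
Take $x = w^{-K}$ and sum over $0 \leq n \leq K-1$. As $(w^{1-K};w)_K = 0$, we get
\[
1 - w^{1-2K} = G_K + w^{2-3K} G_{K-1}.
\]
After multiplication by $(-1)^K w^{K(3K-1)/2}$, this says that the left side of \eqref{shanksid} increases by
\[
(-1)^K w^{K(3K-1)/2} + (-1)^{K-1} w^{(K-1)(3K-2)/2}
\]
in passing from $K-1$ to $K$. These are the terms $k=-K$ and $k=K-1$ on the right side, so \eqref{shanksid} follows by induction.
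\end{proof}

By a pentagonal number we mean an integer $k(3k+1)/2$ with $k \in \mathbb{Z}$. The congruences in the next statement are taken in $\mathbb{Z}[w^{\pm 1}]$ and $\mathbb{Z}[q^{\pm 1}]$, respectively.

\begin{proposition} \label{support}
Let $L$ and $D$ be positive integers.
\begin{enumerate}
\item Modulo $w^L-1$, the polynomial $F(w;L-1)$ is an integer linear combination of monomials $w^e$ with $e$ pentagonal.
\item There are integers $b_y$ such that
\begin{equation} \label{key}
\mathscr{F}_t(q;D-1) \equiv \sum_{y \in S_t(D)} b_y q^y \pmod{q^D-1}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take $K = 2L$ and set
\[
J := \sum_{n=0}^{K-1} w^{-Kn} (w^{1-K};w)_n,
\]
so that $G_K = (1-w^{-K})J$. Modulo $w^L-1$ we have $w^K \equiv 1$ and $(w;w)_n \equiv 0$ for $n \geq L$, whence $J \equiv F(w;L-1)$. On the other hand, \eqref{shanksid} reads
\[
w^{L(6L-1)} (1-w^{-2L}) \, J = \sum_{k=-K}^{K-1} (-1)^k w^{k(3k+1)/2}.
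\]
The factor in front of $J$ is a nonzero Laurent polynomial in $w^L$. Multiplication by it is injective and preserves the residue class of each exponent modulo $L$. Hence $J$ has no terms with exponent in a class that contains no pentagonal number. This proves (1).

For (2), we apply $U$ to (1) with $L = MD$. The map $U$ sends multiples of $w^L-1$ to multiples of $q^D-1$. By Proposition \ref{dissect}, $\mathscr{F}_t(q;D-1)$ is therefore congruent modulo $q^D-1$ to an integer combination of monomials $q^y$ for which $My+c = k(3k+1)/2$ for some $k$. It remains to see that each such $y$ has the form \eqref{set}. With $n := |6k+1|$, equation \eqref{constants} gives
\[
n^2 = 24(My+c)+1 = 24My + (4M-3)^2.
\]
In particular, $8M$ divides $(n-3)(n+3)$. These two factors are even and differ by $6$, so one of them is $2$ modulo $4$ and the other is divisible by $4M$. Since $3 \nmid n$, we conclude that $n \equiv 4M \pm 3$ or $8M \pm 3 \pmod{12M}$, as required.
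\end{proof}

\begin{remark}
To illustrate, let $t=2$ and $D=5$, so that $M=2$, $h=0$ and $c=1$. One computes
\[
F(w;9) \equiv 10 - 10w - 13w^2 - w^5 + 5w^6 + 10w^7 \pmod{w^{10}-1}.
\]
Applying $U$ yields $\mathscr{F}_2(q;4) \equiv 10 + q^2 - 10q^3 \pmod{q^5-1}$, in which the exponents are exactly the elements of $S_2(5)$.
\end{remark}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N := p^r m - j$ and $D := p^r N!$. Since $D > N$, the number $\xi_t(N)$ is the coefficient of $q^N$ in $\mathscr{F}_t(1-q;D-1)$. For $1 \leq i \leq N$ we have
\[
\binom{D}{i} = \frac{D}{i} \binom{D-1}{i-1} \equiv 0 \pmod{p^r},
\]
so $(1-q)^D - 1$ lies in the ideal $(p^r, q^{N+1})$ of $\mathbb{Z}[[q]]$. Replacing $q$ in \eqref{key} by the unit $1-q$ of this ring and comparing coefficients of $q^N$, we obtain
\begin{equation} \label{xi}
\xi_t(N) \equiv (-1)^N \sum_{y \in S_t(D)} b_y \binom{y}{N} \pmod{p^r}.
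\end{equation}

We claim that $p^r$ divides every binomial coefficient in \eqref{xi}. Let $y \in S_t(D)$ and let $i$ be its least non-negative residue modulo $p$. As $p \mid D$, we have $i \in S_t(p)$, and so $i + j \leq p-1$. Consider the identity
\[
\binom{y}{N} (y-N)(y-N-1) \cdots (y-N-j+1) = \binom{y}{N+j} (N+1)(N+2) \cdots (N+j).
\]
The right side is a multiple of $N+j = p^r m$. Modulo $p$, the $j$ linear factors on the left are $i+j, i+j-1, \dotsc, i+1$, none of which is zero. Thus $p^r$ divides $\binom{y}{N}$, and the theorem follows from \eqref{xi}.
\end{proof}

\section{Further comments}

We begin with the origins of the steps above. The statement of Proposition \ref{support} is known. Its second part is a special case of the divisibility property which \cite{bb} obtains from \cite{akl}, and its first part is a special case of the theorem of \cite{ak}. What we add is an elementary derivation, and the observation that this special case suffices. The Laurent polynomial $w^{1-K}J$ is the $K$th colored Jones polynomial of the trefoil, and from this point of view \eqref{shanksid} is Morton's formula \cite{morton} for that knot. Colors divisible by the order of a root of unity are also used in \cite{cg}. Formula \eqref{xi} is a finite counterpart of the expression in \cite{gkr} for such coefficients as $L$-values paired with a binomial coefficient. The divisibility of $\binom{y}{N}$ is \cite[Lemma 3.4]{straub}; see also \cite[Lemma 3.2]{gkr}, where it is deduced from Kummer's theorem. We have not seen Proposition \ref{dissect} stated elsewhere. However, we were unable to consult \cite{konan}, and the shape of Konan's formula suggests that it may be implicit there.

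Next, the argument applies to the ordinary Fishburn numbers. Using Proposition \ref{support}\,(1) in place of \eqref{key} in Section 3 shows that $p^r$ divides $\xi(p^r m-j)$ whenever none of $-1, \dotsc, -j$ is congruent to a pentagonal number modulo $p$. These are the congruences of \cite{as} and their extension to prime powers in \cite{ak,straub}.

Finally, we have bypassed the strange identity of \cite{bb} and the strong divisibility theorem of \cite{akl}, and we do not reprove them. It would be interesting to know whether \eqref{shanksid} leads to equally short proofs of these results, or of the additional congruences found in \cite{garvan,goswami}.

\end{document}
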